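\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\bT}{\mathbb T}\newcommand{\bi}{\mathbf i}\newcommand{\sM}{\mathsf M}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cS}{\mathcal S}\newcommand{\cG}{\mathcal G}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
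\title[Gamma II from symmetries]{Gamma II for nonabelian quotients and for equivariant toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Gamma II theorem of Fang and Zhou for toric Fano manifolds in two directions. Let $X=V\git G$ be a smooth projective quotient of a representation of a connected reductive group, with smooth abelianization $Y=V\git T$. We prove that the big quantum cohomology of $X$ converges and is generically semisimple. If $Y$ is Fano, the asymptotic classes of $X$ form an integral exceptional basis of $K_0(X)$, induced from a full exceptional collection on $Y$. This applies to moduli spaces of quiver representations. For toric Fano manifolds we also prove the torus-equivariant Gamma II conjecture, at the level of exceptional objects.
\end{abstract}
\maketitle

\section{Introduction}

A toric Fano manifold is a quotient of a vector space by a torus. Fang and Zhou \cite{FZ} used homological mirror symmetry to show that the asymptotic solutions of its quantum differential equation come from a full exceptional collection. We take their theorem further by using the symmetries of the toric manifold. Its finite symmetries let us pass to quotients by nonabelian groups. Its torus lets us refine the theorem to equivariant quantum cohomology.

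\subsection{The Gamma II conjecture}

Let $Z$ be a smooth projective variety whose quantum product converges and is semisimple at some point. An admissible phase singles out solutions $y_p$ of the quantum differential equation with prescribed exponential asymptotics. The Gamma class attaches a solution $\cZ(E)$ to every $E\in K_0(Z)$. Section \ref{sec:gw} recalls both constructions. The following conjecture refines one of Dubrovin.

\begin{conjecture}[Gamma II, \cite{GGI}]
There is a full exceptional collection $(E_p)$ in $D^b(Z)$ with $y_p=\cZ(E_p)$.
\end{conjecture}

Its \emph{$K$-theoretic form} asks that the \emph{asymptotic classes} $e_p$, defined by $y_p=\cZ(e_p)$, form a $\Z$-basis of $K_0(Z)$. Their Gram matrix is the Stokes matrix.

For toric Fano manifolds the $K$-theoretic form is due to Galkin and Iritani \cite{GI} and the full conjecture to Fang and Zhou \cite{FZ}. Wuebben \cite{Wu} made the collection invariant under the automorphisms of the fan. Other known cases include Grassmannians \cite{GGI}, quadrics \cite{HK}, del Pezzo surfaces \cite{HKLSu} and Milnor hypersurfaces \cite{HKLSo}. An equivariant version for projective spaces was proved in \cite{TV,CV}.

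\subsection{Main results}

Let $G$ be a connected reductive group with maximal torus $T$ and Weyl group $W$. Let $V$ be a representation and $\theta$ a character of $G$. We assume that $X=V\git_\theta G$ and $Y=V\git_\theta T$ are projective and that both groups act freely on their semistable loci. Weyl's character formula defines a map $\Ind\colon K_0(Y)\to K_0(X)$.

\begin{theorem}\label{thm:A}
\begin{enumerate}
\item The big quantum cohomology of $X$ converges near the large radius limit and is generically semisimple.
\item Suppose that $Y$ is Fano, as happens when $\theta=\det V$. Then $X$ satisfies the $K$-theoretic Gamma II conjecture at every semisimple point near the large radius limit and every admissible phase.
\item In the situation of (2), at a generic point and phase there is a full exceptional collection $(E_p)$ on $Y$, with an action of $W$ on its index set, such that the asymptotic classes of $X$ are the $\Ind[E_p]$. Here $p$ runs over representatives of the free orbits. The Stokes matrix of $X$ has entries $\sum_{w\in W}\sgn(w)\chi(E_p,E_{wp'})$.
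\end{enumerate}
\end{theorem}

For $G=T$, part (3) is the theorem of \cite{FZ}, which we use as an input.

\begin{corollary}\label{cor:quiver}
Let $X$ be the moduli space of $\theta$-stable representations of an acyclic quiver, with $\theta$-coprime dimension vector. Its big quantum cohomology converges and is generically semisimple. If $\theta$ is the canonical stability, then $X$ satisfies the $K$-theoretic Gamma II conjecture. In particular this holds for all Kronecker moduli spaces with coprime dimension vector.
\end{corollary}

These varieties need not carry any torus action. To our knowledge even semisimplicity was open in this generality.

Our second theorem strengthens the conclusion of \cite{FZ} for toric manifolds themselves. The notation is explained in Section \ref{sec:hms}.

\begin{theorem}\label{thm:B}
Let $Y$ be a toric Fano manifold with dense torus $\bT$. Fix a point of the small quantum cohomology at which the mirror potential has nondegenerate critical points $x_p$ with distinct critical values $u_p$. Fix an admissible phase $\varphi$ and a branch of each $\log x_p$. Then $Y$ has a full exceptional collection of $\bT$-equivariant objects $E_p$ such that, for every $s\in\operatorname{Lie}\bT$,
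\[
\cZ^\bT(E_p)\big|_{\lambda=sz}=e^{-u_p/z}\bigl(x_p^s\,\Psi_p+O(z)\bigr)
\]
as $z\to0$ in a sector $|\arg z-\varphi|<\pi/2+\delta$. The equivariant Stokes matrix is the equivariant Gram matrix of this collection.
\end{theorem}

The case $s=0$ is the theorem of \cite{FZ}, and the case $Y=\mathbb P^n$ is treated in \cite{TV,CV}.

Theorem \ref{thm:A} falls short of the full conjecture in one respect. For nonabelian $G$ we do not prove that the classes $\Ind[E_p]$ are represented by an exceptional collection on $X$. As far as we know, the existence of any full exceptional collection on Kronecker moduli spaces is open in general.

\subsection{Abelianization and mirror symmetry}

The idea of obtaining the Stokes data of $X$ by antisymmetrizing those of $Y$ comes from the treatment of Grassmannians in \cite{GGI}. For general $X$ the small quantum cohomology need not be semisimple, so we have to compare the big quantum connections. Our comparison, Theorem \ref{thm:compare}, is a form of the abelian/nonabelian correspondence conjectured in \cite{BCK,CKS}.

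We deduce it from Webb's formula for $I$-functions \cite{We} and quasimap wall-crossing \cite{CK14,Zh}. It uses a variant of the big $I$-functions of \cite{CK16}, which we obtain from small ones by quantum Riemann--Roch, in the manner of \cite{CCIT09}. To find a $W$-fixed semisimple point of $Y$ we follow Wuebben \cite[\S2]{Wu}. The orbits that are not free are then eliminated by the unimodularity of $K_0(X)$.

For Theorem \ref{thm:B}, the homological mirror symmetry of \cite{FZ} tells us that the equivariant Stokes matrix is a graded Euler matrix. We show that on a toric Fano manifold this alone forces the asymptotic classes to come from an exceptional collection.

\subsection{Outline}

Sections \ref{sec:git} and \ref{sec:gw} fix notation and recall the results we use. Section \ref{sec:abel} compares the big quantum connections of $X$ and $Y$, and Section \ref{sec:ss} proves semisimplicity. We finish the proof of Theorem \ref{thm:A} in Section \ref{sec:gamma} and prove Theorem \ref{thm:B} in Section \ref{sec:hms}.

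\section{GIT quotients and their abelianizations}\label{sec:git}

\subsection{Setup}

Let $\Lambda=\Hom(T,\C^*)$. Choose positive roots, let $r$ be their number, and put
\[
\rho=\tfrac12\sum_{\alpha>0}\alpha,\qquad \Delta=\prod_{\alpha>0}\alpha .
\]
Let $D_1,\dots,D_m\in\Lambda$ be the weights of $V$.

\begin{assumption}\label{ass}
We have $\C[V]^T=\C$. The groups $G$ and $T$ act freely on their $\theta$-semistable loci in $V$, and these loci are nonempty.
\end{assumption}

Then $X$ and $Y$ are smooth and projective, $Y$ is toric, $\theta$ is ample on both, and $\dim Y=\dim X+2r$. In $K$-theory $TX=V-\mathfrak g$ and $TY=V-\mathfrak t$. So both have first Chern class $\det V$.

A character $\xi\in\Lambda$ gives a line bundle $L_\xi$ on $Y$, whose first Chern class we also call $\xi$. Thus a polynomial $P(\sigma)\in\C[\mathfrak t]$ defines a class in $H(Y)=H^*(Y;\C)$. If $P$ is $W$-invariant, it also defines a class in $H(X)$.

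Choose a weight basis $v_{\xi,j}$ of $V$. The permutations $v_{\xi,j}\mapsto v_{w\xi,j}$ make $W$ act on $Y$ by automorphisms of the fan. This action induces the usual one on characters.

\begin{example}\label{ex:quiver}
Take an acyclic quiver, a dimension vector $\mathbf d$, and a stability $\theta$ with $\theta(\mathbf d)=0$ and $\theta(\mathbf d')\ne0$ for $0<\mathbf d'<\mathbf d$. Let $V$ be the space of representations and $G=\prod GL(d_i)/\C^*$. Then $Y$ parametrizes thin representations of the acyclic quiver with $d_i$ copies of the vertex $i$. For both quivers semistability implies stability, and stable representations have only scalar automorphisms \cite{Ki}. So Assumption \ref{ass} holds whenever $X\neq\emptyset$. The canonical stability is $\theta=\det V$. Hence Corollary \ref{cor:quiver} is a special case of Theorem \ref{thm:A}.
\end{example}

\subsection{Cohomology and $K$-theory}

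Let $H(Y)^-$ be the subspace on which $W$ acts by the sign character.

\begin{proposition}[\cite{ES,Ma}]\label{prop:martin}
The map $\C[\mathfrak t]^W\to H(X)$ is surjective and factors through $H(Y)^W$. The rule $P\mapsto\Delta P$ defines an isomorphism $\vartheta\colon H(X)\to H(Y)^-$, and
\[
\int_Xab=\frac{(-1)^r}{|W|}\int_Y\vartheta(a)\vartheta(b).
\]
\end{proposition}

Thus $\hat\vartheta=\bi^r|W|^{-1/2}\vartheta$ is an isometry onto $H(Y)^-$, where $\bi=\sqrt{-1}$.

\begin{lemma}\label{lem:unimod}
The group $K_0(X)$ is a quotient of the representation ring $R(G)$. It is a lattice, its Euler form is unimodular, and $\ch$ is injective on it. The same holds for $Y$ and $R(T)$.
\end{lemma}

\begin{proof}
The first claim holds because $X$ is open in $[V/G]$. Applied to $X\times X$, it shows that the class of the diagonal has the form $\sum a_i\boxtimes b_i$. Hence $F=\sum\chi(F\otimes a_i)b_i$ for all $F\in K_0(X)$. So the $b_i$ generate $K_0(X)$, and a class orthogonal to all others is zero. Every functional $\ell$ is given by pairing with $\sum\ell(b_i)a_i$. The remaining claims follow.
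\end{proof}

Put $A=\prod_{\alpha>0}(L_\alpha-1)$. Its Chern character is $e^\rho\Delta$ times a $W$-invariant unit. Let $F\in K_0(X)$ have a lift $\tilde F\in R(G)$. By Proposition \ref{prop:martin}, the class $A\tilde F\in K_0(Y)$ depends only on $F$ and determines $F$. We denote it by $AF$.

Define the shifted action $w*E=w(E)\otimes L_{\rho-w\rho}$ on $K_0(Y)$. By Weyl's character formula there is a unique homomorphism $\Ind\colon K_0(Y)\to K_0(X)$ with
\begin{equation}\label{eq:ind}
\sum_{w\in W}\sgn(w)\,w*E=A\Ind(E).
\end{equation}
It is surjective, because $\Ind(\tilde F\otimes L_{2\rho})=F$.

\section{Gromov--Witten invariants and the Gamma class}\label{sec:gw}

In this section $Z$ is $X$ or $Y$.

\subsection{Givental's cone}

We work over a complete local ring with maximal ideal $\mathfrak m$ containing the Novikov variables $Q^d$, $d\neq0$. ``Polynomial in $z$'' means polynomial modulo each power of $\mathfrak m$.

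For a divisor class $\xi$, let $\partial_\xi$ act on the coefficient of $Q^d$ as multiplication by $\xi+(\xi\cdot d)z$. Let $\sM(\tau)=\mathrm{id}+O(z^{-1})$ be the inverse of the descendant fundamental solution. It satisfies
\begin{equation}\label{eq:M}
z\frac{\partial\sM}{\partial v}=\sM\circ(v\star_\tau),\qquad
\partial_\xi\sM=\sM\circ(\xi\star_\tau),\qquad
\sM|_{Q=0}=e^{\tau/z},
\end{equation}
where $\partial/\partial v$ is the derivative in the direction $v\in H(Z)$.

Let $f\equiv1\bmod\mathfrak m$ be an $H(Z)$-valued Laurent polynomial in $z$. We say that $f$ \emph{lies on the cone} if $f=\sM(\tau)v$ with $\tau\in\mathfrak mH(Z)$ and $v$ polynomial in $z$. This is the cone of \cite{Gi}, up to the sign of $z$ and a factor of $z$. We use three facts.

\begin{itemize}
\item[(C1)] For any such $f$ there is a unique pair $(\tau,v)$ with $f-\sM(\tau)v=O(z^{-2})$, found by induction on the power of $\mathfrak m$. So lying on the cone means that a certain power series in the parameters vanishes.
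\item[(C2)] The operators $e^{t/z}$ and $e^{t\partial_\xi/z}$ preserve the cone, by the string and divisor equations. If $f=\sM(\tau)v$ depends on parameters $t_a$, then by \eqref{eq:M} the module $\sM(\tau)H(Z)[z]$ is stable under $\partial_\xi$ and $z\,\partial/\partial t_a$.
\item[(C3)] Quantum Riemann--Roch \cite{CG}, \cite[\S4]{CCIT09}. Let $U$ be a vector bundle with Chern roots $u$. With $B_k$ the Bernoulli polynomials, put
\[
h(x)=\sum_{k\ge1}a_k\frac{x^k}{k!},\qquad
g(x,z)=\sum_{k\ge1}a_k\frac{z^kB_{k+1}(1+x/z)}{(k+1)!},
\]
so that $g(x,z)-g(x-z,z)=h(x)$. Multiplication by $\exp\sum_ug(u,z)$ maps the cone of the theory twisted by $\prod_ue^{h(u)}$ to the untwisted cone.
\end{itemize}

\subsection{Flat sections}

Suppose that the quantum product converges. At the point $\tau+\eta$, with $\eta\in H^2(Z)$, put
\[
L=\sM(\tau)^{-1}\big|_{Q^d=e^{\eta\cdot d}}\;e^{-\eta/z},\qquad
\cZ(E)=(2\pi)^{-\dim Z/2}\,L\,z^{-\mu}z^{c_1}\,\hat\Gamma_Z\Ch(E).
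\]
Here $\mu=k-\frac12\dim Z$ on $H^{2k}(Z)$ and $\Ch=\sum(2\pi\bi)^k\ch_k$. The Gamma class is $\hat\Gamma_Z=\prod\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $TZ$. The sections $\cZ(E)$ span the solutions of the quantum differential equation in $z$, and \cite{Ir09}
\begin{equation}\label{eq:pair}
\bigl(\cZ(E)(e^{-\pi\bi}z),\cZ(F)(z)\bigr)=\chi(E,F).
\end{equation}

At a semisimple point let $\Psi_p$ be the normalized idempotents and $u_p$ the corresponding eigenvalues of the Euler field. The $u_p$ need not be distinct. A phase $\varphi\in\R$ is \emph{admissible} if no nonzero difference $u_p-u_{p'}$ is parallel to $e^{\bi\varphi}$.

By \cite[\S\S2.5--2.6]{GGI} there are then unique solutions $y_p$ with $e^{u_p/z}y_p\to\Psi_p$ in a sector $|\arg z-\varphi|<\pi/2+\delta$. The classes $e_p$ with $\cZ(e_p)=y_p$ satisfy
\begin{equation}\label{eq:semiorth}
\chi(e_p,e_p)=1,\qquad
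\chi(e_p,e_{p'})=0\quad\text{if }p\ne p'\text{ and }\operatorname{Im}(e^{-\bi\varphi}u_p)\le\operatorname{Im}(e^{-\bi\varphi}u_{p'}).
\end{equation}
When the point or the phase varies, the $e_p$ change by mutations. So on a connected domain of convergence, each form of Gamma II holds at all semisimple points and admissible phases once it holds at one \cite[Remark 4.6.3]{GGI}.

\begin{theorem}[{\cite[Corollary 7.3]{CCIT20}, \cite[Theorem 6.4]{FZ}}]\label{thm:toric}
The big quantum product of a smooth projective toric variety converges for small $Q$ and $\tau$. If the variety is Fano, Gamma II holds at every semisimple point of this domain.
\end{theorem}

\section{Abelianization of big quantum cohomology}\label{sec:abel}

\subsection{$I$-functions}

Let $C\subset\Lambda_\R$ be the open chamber of $\theta$ for the action of $T$. For a cocharacter $d$ of $T$ put
\[
I_d=\prod_{i=1}^m\frac{\prod_{k\le0}(D_i+kz)}{\prod_{k\le D_i\cdot d}(D_i+kz)}\in H(Y)[z,z^{-1}].
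\]
This vanishes unless $d$ is nonnegative on $C$, and all sums below run over such $d$. Only finitely many of them have a given value of $\theta\cdot d$. Let $\bar d$ be the restriction of $d$ to the characters of $G$. For a polynomial $P(\sigma,z)$ write $P_d=P(\sigma+dz,z)$.

Let $U=\bigoplus U_j$ be a representation of $G$ with weights in $-C$. By the Hilbert--Mumford criterion, the semistable loci of $V\oplus U$ are $V^{ss}\times U$, for both $T$ and $G$. So the quotients are the total spaces of $U$ over $Y$ and $X$. Let an auxiliary torus scale $U_j$ with equivariant parameter $\nu_j$, and put
\[
J_d=\prod_j\ \prod_{u\text{ weight of }U_j}\ \prod_{u\cdot d<k\le0}(\nu_j+u+kz).
\]

\begin{theorem}[Webb; Ciocan-Fontanine--Kim, Zhou]\label{thm:small}
The series
\[
\sum_dQ^dJ_dI_d\qquad\text{and}\qquad
\vartheta^{-1}\sum_d(-1)^{2\rho\cdot d}Q^{\bar d}\Delta_dJ_dI_d
\]
lie on the cones of $Y$ and $X$ respectively, twisted by the inverse equivariant Euler class of $U$.
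\end{theorem}

These series are the equivariant small quasimap $I$-functions of the two total spaces. For $G$ this is Webb's formula \cite{We}, in which the factor of the roots $\pm\alpha$ equals $(-1)^{\alpha\cdot d}(\alpha+(\alpha\cdot d)z)/\alpha$. That such an $I$-function lies on the cone is genus zero quasimap wall-crossing. It was conjectured in \cite{CK14} and proved in \cite{Zh}. We use it equivariantly for the auxiliary torus, whose fixed locus is proper.

\begin{proposition}\label{prop:big}
There are homogeneous $P_1,\dots,P_l\in\C[\mathfrak t]^W[z]$, whose values at $z=0$ give a basis of $H(Y)^W$, with the following property. For $P=\sum t_aP_a$, the series
\[
\mathbb I^Y=\sum_dQ^de^{P_d/z}I_d,\qquad
\mathbb I^X=\vartheta^{-1}\sum_d(-1)^{2\rho\cdot d}Q^{\bar d}\Delta_de^{P_d/z}I_d
\]
lie on the untwisted cones of $Y$ and $X$.
\end{proposition}

\begin{proof}
Fix finitely many representations $U_j$ with weights in $-C$. Apply Theorem \ref{thm:small} to the sum of $b$ copies of each, with parameters $\nu_{j,i}=1/\epsilon_{j,i}$ for $1\le i\le b$. Rescaling the Novikov variables by powers of the $\nu_{j,i}$ replaces each factor $\nu+x$ by $1+\epsilon x$, both in the twisting class and in $J_d$.

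The twist by the copies of $U_j$ is then of the form (C3), with
\[
h_j(x)=-\sum_i\log(1+\epsilon_{j,i}x),\qquad a_{j,k}=(-1)^k(k-1)!\sum_i\epsilon_{j,i}^k .
\]
The difference equation for $g_j$ gives
\[
J_d=\exp\sum_j\sum_u\bigl(g_j(u+(u\cdot d)z,z)-g_j(u,z)\bigr).
\]
The map $\vartheta$ commutes with multiplication by invariant polynomials. So by (C3), $\mathbb I^Y$ and $\mathbb I^X$ lie on the cones when
\begin{equation}\label{eq:P}
P=\sum_j\sum_{k\ge1}\frac{a_{j,k}}{(k+1)!}\,\beta_{k+1,U_j},\qquad
\beta_{k,U}=\sum_{u\text{ weight of }U}z^kB_k(1+u/z).
\end{equation}

Now regard the $a_{j,k}$ in \eqref{eq:P} as independent variables. By (C1), the obstruction to lying on the cone is a power series in them. It vanishes when we substitute the power sums above, for every $b$. The first $b$ power sums in $b$ variables are algebraically independent, so the obstruction is zero. By (C2) we may also add to $P$ a constant and a linear combination of characters of $G$.

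It remains to show that for $k\ge2$ the polynomials $\beta_{k,U}|_{z=0}=\sum_uu^k$ span the invariants of degree $k$. If all representations $U$ are allowed, this holds because the orbit sums $\sum_we^{w\xi}$ are virtual characters and the powers $\xi^k$ span all forms of degree $k$. For any $U$, the representation $U\otimes\theta^{-N}$ has weights in $-C$ when $N\gg0$. The sum $\sum_u(u-N\theta)^k$ is a polynomial in $N$, so its value at $N=0$ lies in the span of its values at large $N$.
\end{proof}

\subsection{Comparison of the quantum connections}

From now on we specialize the Novikov variables by
\begin{equation}\label{eq:spec}
Q^d=(-1)^{2\rho\cdot d}q^{\theta\cdot d}\ \text{ on }Y,\qquad
Q^{\bar d}=q^{\theta\cdot\bar d}\ \text{ on }X.
\end{equation}
The first specialization is $W$-invariant, since $\rho-w\rho\in\Lambda$.

\begin{theorem}\label{thm:compare}
There is a holomorphic map $\varkappa(q,\tau)\in H(X)$, defined near the origin of $\C\times H(Y)^W$, such that
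\begin{equation}\label{eq:compare}
\sM_Y(\tau)\,\vartheta=\vartheta\,\sM_X(\varkappa(q,\tau)).
\end{equation}
At $q=0$ it is the surjection $H(Y)^W\to H(X)$. For $v\in H(Y)^W$ and $a\in H(X)$,
\begin{equation}\label{eq:product}
v\star_\tau\vartheta(a)=\vartheta\bigl(d\varkappa(v)\star_\varkappa a\bigr).
\end{equation}
The big quantum product of $X$ converges for $q$ and its parameter small.
\end{theorem}

\begin{proof}
We first work over $\C[[q,t]]$. Write $\mathbb I^Y=\sM_Y(\tau_Y)v_Y$ and $\mathbb I^X=\sM_X(\tau_X)v_X$. Since $\mathbb I^Y$ is $W$-invariant, so is $\tau_Y$, by the uniqueness in (C1). Modulo $q$, both $\tau_Y$ and $\tau_X$ are the class of $\sum t_aP_a(\sigma,0)$. Hence $t\mapsto\tau_Y$ is a formal isomorphism onto $H(Y)^W$, and we may write $\tau_X=\varkappa(q,\tau_Y)$.

By (C2), the series $z\,\partial\mathbb I^X/\partial t_a$ lie in $\sM_X(\tau_X)H(X)[z]$. They generate this module. Indeed, modulo $(q,t)$ they are the $P_a(\sigma,z)$, which are homogeneous and span $H(X)$ at $z=0$.

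The series $\vartheta(z\,\partial\mathbb I^X/\partial t_a)$ is obtained from $z\,\partial\mathbb I^Y/\partial t_a$ by applying $\prod_{\alpha>0}\partial_\alpha$ and then specializing by \eqref{eq:spec}. By (C2) it lies in $\sM_Y(\tau_Y)H(Y)[z]$. Therefore
\[
\sM_Y(\tau_Y)^{-1}\,\vartheta\,\sM_X(\tau_X)
\]
is polynomial in $z$. It is also $\vartheta+O(z^{-1})$, so it equals $\vartheta$. This proves \eqref{eq:compare} as a formal identity.

Differentiating \eqref{eq:compare} and using \eqref{eq:M} gives \eqref{eq:product}. Taking $a=1$ there, and applying $\partial_\theta$ to \eqref{eq:compare} in the same way, we get
\[
\vartheta(d\varkappa(v))=v\star_\tau\Delta,\qquad
\vartheta\Bigl(\theta+q\frac{\partial\varkappa}{\partial q}\Bigr)=\theta\star_\tau\Delta .
\]
The right-hand sides converge by Theorem \ref{thm:toric}, so $\varkappa$ converges. Since $d\varkappa$ is surjective at the origin, $\varkappa$ has a holomorphic section depending on $q$. Then \eqref{eq:product} expresses the product of $X$ by convergent series.
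\end{proof}

\section{Semisimplicity}\label{sec:ss}

The next argument follows \cite[\S2]{Wu}. We include it because we need the sign in \eqref{eq:spec} and do not assume that $Y$ is Fano.

\begin{proposition}\label{prop:ss}
With the specialization \eqref{eq:spec}, the quantum product of $Y$ is semisimple at a generic point $(q,\tau)\in\C\times H(Y)^W$ near the origin.
\end{proposition}

\begin{proof}
Let $N$ be the lattice of the fan of $Y$ and $M$ its dual. We use the nonequivariant limit of Iritani's mirror theorem \cite[Theorems 1.1 and 1.2]{Ir17}. It involves variables $y_k$, $k\in N$, near the point $y^*$ with coordinates $1$ on the ray generators and $0$ elsewhere. It provides a formal map $\tau(y)$ whose derivatives $\mathsf S_k=\partial\tau/\partial y_k$ are the Seidel elements. They satisfy
\[
\mathsf S_0=1,\qquad
\mathsf S_k\star_{\tau(y)}\mathsf S_{k'}=Q^{d(k,k')}\mathsf S_{k+k'},\qquad
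\sum_ky_k\langle\xi,k\rangle\mathsf S_k=0\quad(\xi\in M),
\]
for curve classes $d(k,k')$ determined by the fan. At $Q=0$, $y=y^*$ we have $\tau=0$, and the $\mathsf S_k$ span $H(Y)$. The construction commutes with automorphisms of the fan.

Consider the algebra over $\overline{\C(q)}$ with basis $w_k$, $k\in N$, and products $w_kw_{k'}=Q^{d(k,k')}w_{k+k'}$. Its spectrum $\mathcal T$ is a torsor under a torus, and $W$ acts on it. Choose a finite $W$-stable set $\mathcal A\subset N$ containing the ray generators. Take it so large that the $w_k$, $k\in\mathcal A$, realize arbitrary $2$-jets at any $|W|$ points of $\mathcal T$.

We claim that a generic $W$-invariant function $f=\sum_{k\in\mathcal A}y_kw_k$ has only nondegenerate critical points. Let $x\in\mathcal T$ have stabilizer $W_x$. By averaging, invariant functions $f$ realize all $W_x$-invariant $2$-jets at $x$. Near $x$, the points with stabilizer $W_x$ form a smooth variety of dimension $e=\dim M_\C^{W_x}$. The equation $df(x)=0$ imposes $e$ linear conditions on $f$. Degeneracy of the Hessian imposes one more condition, because the real representation $M_\R$ has an invariant nondegenerate quadratic form. So the functions with a degenerate critical point lie in a proper subvariety, as claimed.

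Now set $y_k=0$ for $k\notin\mathcal A$ and restrict to $W$-invariant $y$. Then $\tau(y)$ takes values in $H(Y)^W$. Let $\mathbb K$ be an algebraic closure of the fraction field of $\C[[q,y-y^*]]$. The map $w_k\mapsto\mathsf S_k$ exhibits $(H(Y)\otimes\mathbb K,\star_{\tau(y)})$ as a quotient of the Jacobian ring of the generic invariant $f$. That ring is a product of fields, hence so is the quotient. Thus the discriminant of the quantum product does not vanish identically on $\C\times H(Y)^W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Convergence is part of Theorem \ref{thm:compare}. Take $(q,\tau)$ as in Proposition \ref{prop:ss}. By \eqref{eq:product} and the surjectivity of $d\varkappa$, each quantum multiplication operator of $X$ at $\varkappa(q,\tau)$ is the restriction of a diagonalizable operator. So the product of $X$ is semisimple there. Such points are dense, since $\varkappa$ is a submersion.
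\end{proof}

\section{Gamma II for nonabelian quotients}\label{sec:gamma}

Fix $(q,\tau)$ as in Proposition \ref{prop:ss}, with $q\ne0$, and a value of $\log q$. The specialization \eqref{eq:spec} corresponds to the points
\[
\tau+\theta\log q+2\pi\bi\rho\in H(Y),\qquad
\varkappa(q,\tau)+\theta\log q\in H(X).
\]
We evaluate $\cZ_Y$ and $\cZ_X$ at these points.

\subsection{Comparison of the Gamma classes}

\begin{lemma}\label{lem:gamma}
For $E\in K_0(Y)$, $F\in K_0(X)$ and $w\in W$,
\[
w\,\cZ_Y(E)=\cZ_Y(w*E),\qquad
\cZ_Y(AF)=|W|^{1/2}\,\hat\vartheta\,\cZ_X(F).
\]
\end{lemma}

\begin{proof}
Since $e^{-2\pi\bi\rho/z}z^{-\mu}=z^{-\mu}e^{-2\pi\bi\rho}$, we have
\[
\cZ_Y(E)=(2\pi)^{-\dim Y/2}\,\sM_Y(\tau)^{-1}q^{-\theta/z}z^{-\mu}z^{c_1}\,\hat\Gamma_Y\,e^{-2\pi\bi\rho}\Ch(E).
\]
Every factor before $e^{-2\pi\bi\rho}$ commutes with $W$. This gives the first identity.

For the second, $e^{-2\pi\bi\rho}\Ch(A)=\prod_{\alpha>0}2\bi\sin\pi\alpha$. The formulas for $TX$ and $TY$, together with $\Gamma(1+\alpha)\Gamma(1-\alpha)=\pi\alpha/\sin\pi\alpha$, give
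\[
\hat\Gamma_Y\,e^{-2\pi\bi\rho}\Ch(AF)=(2\pi\bi)^r\,\vartheta\bigl(\hat\Gamma_X\Ch(F)\bigr).
\]
The map $\vartheta$ commutes with $\theta$ and $c_1$. It commutes with $\mu$, because $\Delta\in H^{2r}(Y)$ and $\dim Y=\dim X+2r$. By \eqref{eq:compare}, we conclude that $\cZ_Y(AF)=\bi^r\vartheta\cZ_X(F)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(2) and (3)}

Assume that $Y$ is Fano, and let $\varphi$ be admissible for $Y$. The quantum product of $Y$ at our point is $W$-invariant. So $W$ permutes its idempotents, and $u_{wp}=u_p$. Choose the signs of the normalized idempotents so that $w\Psi_p=\Psi_{wp}$.

By Theorem \ref{thm:toric}, the asymptotic solutions are $y_p=\cZ_Y(E_p)$ for a full exceptional collection $(E_p)$. Their uniqueness gives $wy_p=y_{wp}$. Hence $w*[E_p]=[E_{wp}]$ by Lemma \ref{lem:gamma}.

Put $F_p=\Ind[E_p]$. By \eqref{eq:ind} and Lemma \ref{lem:gamma},
\begin{equation}\label{eq:antisym}
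\hat\vartheta\,\cZ_X(F_p)=|W|^{-1/2}\sum_w\sgn(w)\,y_{wp}.
\end{equation}
Since $\hat\vartheta$ is an isometry, \eqref{eq:pair} gives
\begin{equation}\label{eq:gram}
\chi(F_p,F_{p'})=\sum_w\sgn(w)\,\chi(E_p,E_{wp'}).
\end{equation}

We have $F_{wp}=\sgn(w)F_p$. In particular $F_p=0$ if the stabilizer $W_p$ contains an element of sign $-1$. Let $\mathcal P$ be a set of representatives of the remaining orbits. The $F_p$ with $p\in\mathcal P$ are linearly independent by \eqref{eq:antisym}. They generate $K_0(X)$, because $\Ind$ is surjective and the $[E_p]$ generate $K_0(Y)$. So they form a $\Z$-basis.

Order $\mathcal P$ by decreasing $\operatorname{Im}(e^{-\bi\varphi}u_p)$. By \eqref{eq:semiorth} and \eqref{eq:gram}, the Gram matrix of this basis is triangular with diagonal entries $|W_p|$. Its determinant is $\pm1$ by Lemma \ref{lem:unimod}. Hence $W_p$ is trivial for all $p\in\mathcal P$, so $\mathcal P$ represents exactly the free orbits.

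For $p\in\mathcal P$ put
\[
\Psi^X_p=|W|^{-1/2}\,\hat\vartheta^{-1}\sum_w\sgn(w)\Psi_{wp}.
\]
These vectors are an orthonormal basis of $H(X)$. By \eqref{eq:product} they are joint eigenvectors of the quantum product of $X$. So they are its normalized idempotents, for a suitable choice of signs.

By \eqref{eq:antisym}, $e^{u_p/z}\cZ_X(F_p)\to\Psi_p^X$ in a sector $|\arg z-\varphi|<\pi/2+\delta$. The differential equation then forces $u_p$ to be the eigenvalue of the Euler field of $X$ on $\Psi_p^X$. Thus $\varphi$ is admissible for $X$, and the $F_p$ are the asymptotic classes of $X$. Together with \eqref{eq:gram}, this proves (3).

It also proves the $K$-theoretic Gamma II conjecture for $X$ at one semisimple point and phase. As recalled in Section \ref{sec:gw}, it then holds at all of them. This proves (2). \qed

\section{HMS and the torus action}\label{sec:hms}

In this section $Y$ is any toric Fano manifold of dimension $n$. Let $\bT$ be its dense torus, $M$ the character lattice of $\bT$ and $N$ the dual lattice. Let $b_i\in N$ be the ray generators and $D_i$ the equivariant classes of the toric divisors.

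\subsection{Equivariant oscillatory integrals}

Let $\lambda\in N_\C$ be the equivariant parameter and $L^\bT$ the equivariant fundamental solution at $\tau=\sum t_iD_i$. For $E\in K_\bT(Y)$ put
\[
\cZ^\bT(E)=\Bigl(\frac z{2\pi}\Bigr)^{n/2}L^\bT\Bigl(z^{c_1/z}\prod_j\Gamma(1+\delta_j/z)\sum_k\Bigl(\frac{2\pi\bi}z\Bigr)^k\ch^\bT_k(E)\Bigr).
\]
At $\lambda=0$ this is $\cZ(E)$. Formula \eqref{eq:pair} still holds, with the equivariant Euler form $\chi_\bT(E,F)\in\Z[M]$ evaluated at $e^{2\pi\bi\lambda/z}$.

The mirror potential is $f=\sum e^{t_i}x^{b_i}$ on $M\otimes\C^*$. On the universal cover $M_\C$, the relative homology $\mathcal H=H_n(M_\C,\{\operatorname{Re}(e^{-\bi\varphi}f)\gg0\})$ is a free $\Z[M]$-module. The thimbles $\Gamma_p$ of phase $\varphi$, lifted by the choice of $\log x_p$, form a basis. Since $f$ is nondegenerate at infinity for all $t$, parallel transport identifies these modules for all $t$ and $\varphi$.

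By \cite{Ir09,Fa}, for real $t$ and $z>0$ the identity
\begin{equation}\label{eq:osc}
\bigl(\cZ^\bT(E),1\bigr)=(2\pi z)^{-n/2}\int_{\Xi(E)}e^{-f/z}x^{\lambda/z}\,\frac{dx_1\cdots dx_n}{x_1\cdots x_n}
\end{equation}
holds for $E=\mathcal O_Y$ with $\Xi(\mathcal O_Y)=M_\R$. The shift $t_i\mapsto t_i-2\pi\bi$ tensors $E$ with $\mathcal O(D_i)$, and equivariant line bundles span $K_\bT(Y)$. The integrals over the $\Gamma_p$ are linearly independent, by their asymptotics. So \eqref{eq:osc} holds for all $E$, with a $\Z[M]$-linear map $\Xi\colon K_\bT(Y)\to\mathcal H$.

Let $\Gamma'_p$ be the thimbles of phase $\varphi+\pi$, with the same lifts, and write $\Gamma_{p'}=\sum_p\cS_{pp'}\Gamma'_p$. The matrix $\cS$ is the equivariant Stokes matrix. By Picard--Lefschetz theory it is unitriangular, and its other entries count the intersections of the lifted vanishing cycles.

\begin{lemma}\label{lem:thimble}
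The map $\Xi$ is an isomorphism. The classes $e_p=\Xi^{-1}(\Gamma_p)$ have Gram matrix $\cS$, and $\cZ^\bT(e_p)$ has the asymptotics stated in Theorem \ref{thm:B}.
\end{lemma}

\begin{proof}
Since $Y$ is Fano and its cohomology is generated by divisors, induction on the degree shows the following. For each equivariant class $a$, the function $(\cZ^\bT(E),a)$ is obtained from $(\cZ^\bT(E),1)$ by an operator polynomial in $e^{t_i}$, $\lambda$, $z$ and $z\,\partial/\partial t_i$. So $\Xi$ is injective. As the ranks agree, we can define $e_p=\Xi^{-1}(\Gamma_p)$ and $e'_p=\Xi^{-1}(\Gamma'_p)$ over the fraction field of $\Z[M]$.

All components of $\cZ^\bT(e_p)$ are integrals over $\Gamma_p$ with amplitudes polynomial in $\lambda$ and $z$. Put $\lambda=sz$. The leading term given by stationary phase is the nonequivariant one multiplied by $x_p^s$. For a suitable orientation the nonequivariant leading term is $e^{-u_p/z}\Psi_p$ \cite[\S6.2]{FZ}. The expansion holds in a sector of opening greater than $\pi$, because $\varphi$ is admissible. The same applies to $e'_p$ at the phase $\varphi+\pi$.

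For fixed $s$, the pairing of $\cZ^\bT(e_p)(e^{-\pi\bi}z)$ with $\cZ^\bT(e'_{p'})(z)$ is $\chi_\bT(e_p,e'_{p'})(e^{2\pi\bi s})$, which is independent of $z$. It also equals
\[
e^{(u_p-u_{p'})/z}\,x_p^{-s}x_{p'}^s\bigl(\delta_{pp'}+O(z)\bigr)
\]
in a sector of opening greater than $\pi$. For $p\neq p'$ the exponential decays along some ray of this sector. Hence $\chi_\bT(e_p,e'_{p'})=\delta_{pp'}$, and the Gram matrix of the $e_p$ is $\cS$.

The Euler form on $K_\bT(Y)$ is unimodular, as one sees by lifting any full exceptional collection equivariantly \cite[Lemmas 2.1, 2.2]{Po}. So $\Xi$ preserves unimodular forms on free modules of the same rank. It is therefore an isomorphism.
\end{proof}

\subsection{Rigidity of the equivariant Gram matrix}

\begin{proposition}\label{prop:rigid}
Let $(e_p)$ be a $\Z[M]$-basis of $K_\bT(Y)$ with Gram matrix $\cS$. Suppose that $D^b(Y)$ has a full exceptional collection $(E_p)$ whose $A_\infty$-algebra of morphisms admits an $M$-grading with graded Euler matrix $\cS$. Then the $e_p$ are the classes of a full exceptional collection of $\bT$-equivariant objects.
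\end{proposition}

\begin{proof}
Give each $E_p$ a $\bT$-equivariant structure \cite[Lemma 2.2]{Po}, and let $\cG$ be the resulting Gram matrix. The given grading need not be the geometric one, so we first compare the two.

The grading defines autoequivalences $\Phi_\gamma$, for $\gamma\in\Hom(M,\C^*)=\bT$, which fix each $E_p$. By \cite{BO}, $\Aut D^b(Y)=(\operatorname{Pic}Y\times\Z)\rtimes\Aut Y$. Its quotient by $\Aut^0Y$ has no nontrivial divisible subgroup. So each $\Phi_\gamma$ comes from an element of $\Aut^0Y$.

If $\gamma$ has finite order, this element is conjugate to some $\gamma'$ in the maximal torus $\bT$. The group $\Aut^0Y$ fixes each $E_p$ up to isomorphism, by rigidity. Hence there are scalars $c_p$ such that the eigenvalues of $\gamma'$ on $\Ext^k(E_p,E_{p'})$ are those of $\Phi_\gamma$ multiplied by $c_{p'}/c_p$.

Let $\dagger$ denote transposition composed with $e^\xi\mapsto e^{-\xi}$. It follows that $(\cG^{-1}\cG^\dagger)(\gamma')$ is conjugate to $(\cS^{-1}\cS^\dagger)(\gamma)$. Both $\cG^{-1}\cG^\dagger$ and $\cS^{-1}\cS^\dagger$ represent the Serre operator $\otimes K_Y[n]$. Its eigenvalues are $(-1)^ne^{k_v}$, where $k_v$ is the weight of $K_Y$ at the fixed point $v$. So the numbers $e^{k_v}(\gamma')$ are a permutation of the numbers $e^{k_v}(\gamma)$.

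There are finitely many ways to match all the eigenvalues in the last two paragraphs. Each defines a closed subgroup of the torus of triples $(\gamma,\gamma',(c_p))$. Elements of finite order are Zariski dense, so one of these subgroups surjects onto the first factor. Passing to Lie algebras, we get a linear map $\iota\colon N_\C\to N_\C$ whose transpose permutes the $k_v$, and elements $\ell_p\in M_\C$, such that
\[
\cG_{pp'}(e^{\iota s})=e^{\ell_{p'}(s)-\ell_p(s)}\,\cS_{pp'}(e^s).
\]
Since $Y$ is Fano, the $k_v$ are distinct. Up to sign they are the vertices of the polytope polar to the convex hull of the $b_i$. So $\iota$ permutes the $b_i$ and is an automorphism of the fan. After transporting the $E_p$ by the corresponding automorphism of $Y$, we may assume $\iota=\mathrm{id}$.

Now $[E_p]\mapsto e^{\ell_p}e_p$ is an isometry of $K_\bT(Y)\otimes_{\Z[M]}\Z[M_\C]$. It therefore commutes with the Serre operator. That operator is diagonal in the fixed point basis, with distinct eigenvalues. So the isometry is multiplication by a class $a$, whose restrictions satisfy $a_v\bar a_v=1$ in the group ring $\Z[M_\C]$. The constant term of $a_v\bar a_v$ is the sum of the squares of the coefficients of $a_v$. Hence $a_v=\pm e^{m_v}$ with $m_v\in M_\C$.

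If $v$ and $v'$ are joined by an invariant curve of weight $\xi$, then $1-e^\xi$ divides $a_v-a_{v'}$. So the signs agree and $m_v-m_{v'}\in\Z\xi$. Fix a vertex $v_0$. The differences $m_v-m_{v_0}$ form an integral piecewise linear function on the fan. Thus $a=\pm e^{m_{v_0}}[\mathcal L]$ for an equivariant line bundle $\mathcal L$, and
\[
e_p=\pm e^{m_{v_0}-\ell_p}[\mathcal L\otimes E_p].
\]
Both classes are nonzero and lie in $K_\bT(Y)$, so $m_{v_0}-\ell_p\in M$. Twisting $\mathcal L\otimes E_p$ by this character, and shifting if necessary, gives the required collection.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

We use homological mirror symmetry in the form established in \cite[\S\S4--5]{FZ}. For $t$ in a nonempty open set, the Fukaya--Seidel category of $f$ is derived equivalent to $D^b(Y)$. The thimbles form a full exceptional collection in it, and their Euler matrix is the intersection matrix.

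The morphism complexes between distinct thimbles are generated by intersection points of vanishing cycles. The lifts of the thimbles to $M_\C$ assign to each generator an element of $M$. The $A_\infty$ operations preserve this grading, since holomorphic polygons lift to the cover. The graded Euler matrix counts the same intersection points with the same signs, sorted by their degree in $M$. So it equals $\cS$. Lemma \ref{lem:thimble} and Proposition \ref{prop:rigid} now prove the theorem for these $t$.

Any other basis of thimbles, for other $t$, $\varphi$ or lifts, is obtained from this one by parallel transport, Hurwitz moves, deck transformations and changes of orientation. Since the Gram matrix of the $e_p$ is $\cS$, the Picard--Lefschetz formula shows that Hurwitz moves act on the $e_p$ by mutations. The last two operations are twists by characters and shifts. All of these preserve the property of being the classes of a full exceptional collection of equivariant objects. Lemma \ref{lem:thimble} gives the asymptotics and the Stokes matrix. \qed

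\end{document}
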